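\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem*{question*}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}{}[subsection]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Complements of hyperplane sub-bundles over an arbitrary smooth projective base}
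\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperplane sub-bundles, Jouanolou devices, cancellation}
\subjclass[2020]{14R05, 14R10, 14R25}

\begin{abstract}
Let $V$ be a torsor under a vector bundle $G$ on a smooth projective variety $X$ of dimension $n$, in characteristic zero. We prove that if $V$ has an affine-linear morphism with fibers of dimension greater than $n$ to a torsor with affine total space, then the $X$-scheme $V$ is determined by the class of $G$ in $K_0(X)$. Over $\PP^n$ this gives a classification by Chern classes in ranks greater than $2n$, which extends Dubouloz's classification over $\PP^1$. We also show that over a general base the hypothesis cannot be replaced by any lower bound on the rank, even for complements of ample sub-bundles.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Danilov and Gizatullin \cite{GD} (see also \cite{FKZ,DF}), the affine surface obtained by deleting an ample section from a Hirzebruch surface is determined by the self-intersection of that section. Dubouloz \cite{Du} extended this to projective bundles of any rank over $\PP^1$. The complement of a hyperplane sub-bundle is a torsor $V$ under a vector bundle $G$. He proved that $V$ is an affine variety exactly when the torsor is non trivial, and that this variety is then classified by $\rk G$ and $|\deg G+2|$.

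His proof relies on the splitting of vector bundles on $\PP^1$ and on the surface case, and neither is available over other bases. Over curves of genus at least two, for instance, Li \cite{Li} recently found torsors under a fixed bundle of rank two whose total spaces are affine and have moduli. Over any smooth base $X$, the class of $G$ in $K_0(X)$ is an invariant of the $X$-scheme $V$, and on $\PP^1$ it records the rank and the degree. This suggests the following problem.

\begin{question*}
When is a torsor with affine total space over a smooth projective variety $X$ determined by the class of its vector bundle in $K_0(X)$?
\end{question*}

Call a torsor \emph{affine} if its total space is affine. We define the \emph{excess} $\ex(V)$ of an affine torsor $V$ as the largest generic fiber dimension of an affine-linear morphism from $V$ to an affine torsor. The morphism need not be dominant or of constant rank. Over a field of characteristic zero we prove:

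\begin{thmA}
Let $X$ be a smooth projective variety of dimension $n$, and let $V_1,V_2$ be affine torsors of excess greater than $n$ under vector bundles $G_1,G_2$ on $X$. Then $V_1$ and $V_2$ are isomorphic as schemes over $X$ if and only if $[G_1]=[G_2]$ in $K_0(X)$.
\end{thmA}

In particular, for \emph{arbitrary} affine torsors, $[G_1]=[G_2]$ if and only if $V_1\times\A^{n+1}\simeq V_2\times\A^{n+1}$ over $X$. On $\PP^n$, with hyperplane class $h$, we also determine the abstract isomorphy types. Say that a $G$-torsor is \emph{strongly non trivial} if some homomorphism $G\to\Omega^1_{\PP^n}$ sends its class to a nonzero element of $H^1(\PP^n,\Omega^1_{\PP^n})$.

\begin{thmB}
Strongly non trivial torsors over $\PP^n$ are affine. Let $V_1,V_2$ be two of them, under vector bundles $G_1,G_2$ of the same rank $r>2n$.

1) They are isomorphic over $\PP^n$ if and only if $G_1$ and $G_2$ have the same Chern classes.

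2) They are isomorphic as abstract varieties if and only if the classes $c(G_i)(1+h)^{n+1}\in\mathbb{Z}[h]/(h^{n+1})$ are equal or are exchanged by $h\mapsto-h$.
\end{thmB}

For $n=1$, strongly non trivial means non trivial by Serre duality, and the class in 2) is $1+(\deg G+2)h$. So 2) is Dubouloz's theorem in ranks $r\geq3$, and 1) adds that for equal degrees the isomorphism can be chosen over $\PP^1$. This addition is false in ranks one and two, which we do not reprove. For sums of line bundles, the statement over $\PP^n$ takes the same form as over $\PP^1$:

\begin{cor*}
Let $H$ be a hyperplane sub-bundle of a $\PP^r$-bundle $\PP(E)\to\PP^n$, where $E$ is a sum of line bundles. Then $\PP(E)\setminus H$ is affine if and only if it is a non trivial torsor. If so, and if $r>2n$, its isomorphy type depends only on $r$ and on the numbers $(H^{r+j}\cdot h^{n-j})$, $1\leq j\leq n$.
\end{cor*}

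Theorem A also applies to all sufficiently ample sub-bundles of $\PP^r$-bundles with $r>2n$ over any $X$ (Corollary \ref{cor:ample}). One would like to assume only that $H$ is ample and that $r$ is large. We prove that this is impossible: \emph{in every rank there is a curve over which complements of ample sub-bundles with fixed $G$ have moduli} (Theorem \ref{thm:rigid}). The bound on the excess is optimal for curves, and Theorem B\,1) fails for $r=n$. For $n\geq2$ we leave open the ranks $n<r\leq2n$, and the affine torsors over $\PP^n$ of excess at most $n$.

The main step is a tubular neighborhood theorem: a torsor of large excess is isomorphic to the normal bundle of any sub-torsor in general position. Its proof is a general position induction in the style of Serre and Bass, in which each stage creates nilpotent errors that have to be removed by global automorphisms. To remove them we adapt two known devices. One is the realization of infinitesimal automorphisms by products of shears \cite{An,EMV,BEW}, and the other is the use of commutators involving an auxiliary variable \cite{Sm}. As in \cite{Du}, the triviality of torsors over affine schemes is used throughout.

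Section 1 collects preliminaries, and Section 2 proves the tubular neighborhood theorem. The classification results are derived in Section 3, and the counterexamples occupy Section 4.

\section{Preliminaries on affine torsors}

We work over a field $k$ of characteristic zero, and $X$ is a smooth, projective, geometrically connected variety of dimension $n\geq1$. Vector bundles are identified with their sheaves of sections. Points $p$ of $X$ are not necessarily closed. We write $\dim p$ for the dimension of the closure of $p$, and $\cD|_p$ for the fiber $\cD\otimes\kappa(p)$ of a coherent sheaf $\cD$.

\subsection{Torsors and their excess}

\begin{parn}
A $G$-torsor $\nu:V\to X$ has a class in $H^1(X,G)$, hence corresponds to an extension
\[0\to G\to E\stackrel{s}{\to}\OO_X\to0,\qquad V=s^{-1}(1).\]
It is the complement of $H=\PP(G)$ in the bundle $\PP(E)$ of lines in $E$, and $E^\vee$ is the direct image of $\OO(H)$. Every complement of a hyperplane sub-bundle has this form after twisting $E$ by a line bundle, and we always normalize $E$ in this way.

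Let $W$ be an $F$-torsor. An $X$-morphism $a:V\to W$ is \emph{affine-linear}, with linear part $\alpha:G\to F$, if $a(v+g)=a(v)+\alpha(g)$. A homomorphism $\alpha$ is such a linear part exactly when it sends the class of $V$ to that of $W$. The morphism $a$ is affine, so $V$ is affine if $W$ is. The excess $\ex(V)$ is the maximum of the generic rank of $\ker\alpha$ over all such $a$ with $W$ affine. For example, $\ex(W\times_XN)\geq\rk N$ for every affine torsor $W$ and every vector bundle $N$.
\end{parn}

\begin{lem}\label{lem:rank}
An affine torsor $V$ of rank $r$ satisfies $\ex(V)\leq r-n$.
\end{lem}
\begin{proof}
Let $a:V\to W$ realize the excess. The closure $Z$ of $a(V)$ is affine, of dimension $n+r-\ex(V)$. Over $\bar k$, the isomorphism $H^{2n}(X,\mathbb{Q}_\ell)\to H^{2n}(V,\mathbb{Q}_\ell)$ factors through $H^{2n}(Z,\mathbb{Q}_\ell)$, so $\dim Z\geq2n$ by Artin's vanishing theorem.
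\end{proof}

\begin{parn}\label{par:J}
Fix an ample line bundle $\OO(1)$ on $X$ with sections $x_0,\dots,x_n$ having no common zero. They define a finite morphism $X\to\PP^n$. For $e\geq1$ put
\[J_e=\Big\{(z_0,\dots,z_n)\in\OO(-e)^{\oplus n+1}:\ \sum x_i^ez_i=1\Big\}.\]
This is a torsor under a vector bundle $F_e$ of rank $n$. It is affine, because the functions $x_i^ez_i$ add up to $1$ and their non-vanishing loci are affine. We write $J=J_1$. For $X=\PP^n$, this is the standard Jouanolou device: a non trivial $\Omega^1_{\PP^n}$-torsor, equal to the complement of $\{\sum x_iz_i=0\}$ in $\PP^n\times\PP^n$. Exchanging the factors gives an involution $\iota$ of $J$ with $\iota^*h=-h$.
\end{parn}

\subsection{Vector bundles on affine torsors}

By homotopy invariance, pull-back to a torsor over $X$ is an isomorphism on $K_0$ and on Chow rings. We also need the following standard consequence of $\A^1$-obstruction theory.

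\begin{lem}\label{lem:bass}
On an affine torsor $W$ over $X$, two vector bundles of rank greater than $n$ with the same class in $K_0(W)$ are isomorphic.
\end{lem}
\begin{proof}
The two bundles are stably isomorphic. By affine representability \cite{Mo,AHW}, bundles of rank $m$ on $W$ are classified by $[W,BGL_m]_{\A^1}=[X,BGL_m]_{\A^1}$. The $\A^1$-homotopy fiber $\A^{m+1}\setminus\{0\}$ of $BGL_m\to BGL_{m+1}$ is $\A^1$-$(m-1)$-connected \cite{Mo}. In the Moore--Postnikov tower \cite[\S6]{AF}, the successive lifts of a map $X\to BGL_{m+1}$ are therefore parametrized by quotients of Nisnevich cohomology groups of $X$ of degree at least $m$. These groups vanish for $m>n$, so stabilization is injective in this range.
\end{proof}

\section{Tubular neighborhoods of sub-torsors}

In this section $a:V\to W$ is an affine-linear morphism to an affine torsor, with linear part $\alpha:G\to F$.

\begin{thm}\label{thm:tube}
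Let $V_0\subset V$ be a sub-torsor under a sub-bundle $G_0\subset G$, and let $N_0=G/G_0$. Suppose that for every $p\in X$ the image of $\ker(\alpha|_p)$ in $N_0|_p$ has dimension greater than $\dim p$. Then $V\simeq V_0\times_XN_0$ as schemes over $X$.
\end{thm}

\subsection{Reduction to an equivalence of two equations}

\begin{parn}
A \emph{pair} $(S,K)$ consists of a closed subscheme $S\subset X$ and a sub-bundle $K\subset G|_S$ containing $G_0|_S$. We attach to it
\[N=G|_S/K,\qquad\cC=F|_S/\alpha(K),\qquad Y=W|_S\times_SN.\]
Let $\beta:G\to\cC$ be induced by $\alpha$, let $\cB$ be its image, and let $\rho(p)$ be the rank of $\beta|_p:G|_p\to\cC|_p$. The function $\rho$ is constructible on $S$.

For a coherent sheaf $\cD$ on $X$, let $\cD[Y]$ denote the global sections of its pull-back to $Y$. We use the same notation for other $X$-schemes. Since $Y$ is affine, and flat over $S$, the functor $\cD\mapsto\cD[Y]$ is right exact, and it is exact on $\OO_S$-modules. The $S$-automorphisms of $Y$ act on $\cD[Y]$ by pull-back. Define $\lambda\in\cC[Y]$ and $b\in\cB[Y]$ by
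\[\lambda(z,w)=z-a(v_0),\qquad b(z,w)=\alpha(w)\pmod{\alpha(K)},\]
where $v_0$ is any local section of $V_0$.

The kernel of $N|_p\to\cC|_p$ is the image of $\ker(\alpha|_p)$. So for the pair $(X,G_0)$ the hypothesis of Theorem \ref{thm:tube} reads
\begin{equation}\label{eq:hyp}
\rho(p)+\dim p<\rk N_0\qquad\text{for all }p\in X.
\end{equation}
In particular $\rk N_0>n$.
\end{parn}

\begin{lem}\label{lem:red}
Consider the pair $(X,G_0)$. If $\psi^*\lambda=\lambda+b$ for some $X$-automorphism $\psi$ of $Y$, then $V\simeq V_0\times_XN_0$ over $X$.
\end{lem}
\begin{proof}
For $f\in F[Y]$ let $Z(f)=\{(y,g)\in Y\times_XG_0:\alpha(g)=f(y)\}$. Since $G_0[Y]\to F[Y]\to\cC[Y]$ is exact, the $Y$-scheme $Z(f)$ depends up to isomorphism only on the image of $f$ in $\cC[Y]$.

The morphism $\varpi:V\to N_0$, $v\mapsto v-v_0$, is a $G_0$-torsor, and it becomes trivial over the affine scheme $Y$. So there is an $X$-morphism $\tau:Y\to V$ with $\varpi\tau(z,w)=w$. Put $f(z,w)=z-a(\tau(z,w))$. Then $(y,g)\mapsto\tau(y)+g$ is an isomorphism $Z(f)\to V$. Its inverse sends $v$ to $(y,v-\tau(y))$, where $y=(a(v),\varpi(v))$. The image of $f$ in $\cC[Y]$ is $\lambda-b$.

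The same construction for $a\circ\mathrm{pr}_1:V_0\times_XN_0\to W$ identifies $V_0\times_XN_0$ with $Z(f_0)$, where $f_0$ has image $\lambda$. We conclude by base change along $\psi$ and along $(z,w)\mapsto(z,-w)$.
\end{proof}

\subsection{A chain of pairs and an auxiliary coordinate}

Fix an ample line bundle $L$ such that $G\otimes L$ is globally generated.

\begin{lem}\label{lem:chain}
There are sections $g_0,\dots,g_l$ of $G\otimes L$ and pairs $(S_i,K_i)$, $0\leq i\leq l$, with $(S_0,K_0)=(X,G_0)$ and the following properties.

a) $S_{i+1}$ is the reduced closure of $\{p\in S_i:\rho_i(p)>0\}$, where we put $S_{l+1}=\emptyset$.

b) $K_{i+1}=K_i|_{S_{i+1}}\oplus L^{-1}g_{i+1}$ for $i<l$.

c) There is $u\in(G^\vee\otimes L^{-1})[W]$ with $u(g_0)=1$ whose restriction over $S_i$ vanishes on $K_i$ for every $i$.
\end{lem}
\begin{proof}
As $\rk N_0>n$, a general $g_0$ is nowhere zero in $N_0$. We construct the pairs inductively so that $g_0$ is nowhere zero in $N_i$ and
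\begin{equation}\label{eq:ind}
\rho_i(p)+\dim p<\rk N_i\qquad\text{whenever }\rho_i(p)>0.
\end{equation}
For $i=0$ this follows from \eqref{eq:hyp}. Define $S_{i+1}$ by a), and stop if it is empty. Otherwise $\dim S_{i+1}\leq\rk N_i-2$, so a general $g_{i+1}$ has no zero in $N_i/L^{-1}g_0$ along $S_{i+1}$. Define $K_{i+1}$ by b). We have $\rho_{i+1}\leq\rho_i$. The points with $\rho_i(p)>0$ and $\rho_i(p)+\dim p=\rk N_i-1$ are finite in number, since each has maximal dimension in a level set of $\rho_i$. For general $g_{i+1}$ we have $\rho_{i+1}=\rho_i-1$ at these points. This gives \eqref{eq:ind} for $i+1$. The process stops because $\rk N_i$ decreases.

Let $\mathcal{M}\subset G^\vee\otimes L^{-1}$ be the subsheaf of forms which vanish on $K_i$ over $S_i$ for all $i$. Near a point of $S_i\setminus S_{i+1}$ the sections $g_0,\dots,g_i$ are independent modulo $G_0$. Hence evaluation at $g_0$ is a surjection $\mathcal{M}\to\OO_X$. Since $W$ is affine, $1$ lifts to $\mathcal{M}[W]$, which proves c).
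\end{proof}

\begin{parn}
From now on we consider only pairs $(S,K)$ such that $u$ vanishes on $K$ over $S$. Put $\bar N=N/L^{-1}g_0$ and $\bar Y=W|_S\times_S\bar N$. The form $u$ identifies $Y$ with $\bar Y\times_XL^{-1}$, and we write points of $Y$ as $(z,\bar w,u)$. Let $\Gamma(S,K)$ be the group of $S$-automorphisms of $Y$ generated by
\begin{align*}
A_g(z,\bar w,u)&=(z+u^j\alpha(g),\bar w,u),\\
B_g(z,\bar w,u)&=(z,\bar w+u^j\bar g,u),\\
T_\varphi(z,\bar w,u)&=(z,\bar w,u+\varphi(z,\bar w)),
\end{align*}
where $j\geq1$, $g\in H^0(X,G\otimes L^j)$ and $\varphi\in L^{-1}[\bar Y]$. Checking on generators, we see that
\begin{equation}\label{eq:B}
\psi^*\lambda-\lambda\in\cB[Y]\qquad\text{for all }\psi\in\Gamma(S,K).
\end{equation}
We call the pair \emph{solvable} if $\lambda+b$ lies in the $\Gamma(S,K)$-orbit of $\lambda$.
\end{parn}

\begin{lem}\label{lem:polar}
For every coherent sheaf $\cG$ on $X$, the additive group $\cG[Y]$ is generated by the elements $(u+\varphi)^j\xi$ with $j\geq1$, $\varphi\in L^{-1}[\bar Y]$ and $\xi\in H^0(X,\cG\otimes L^j)$.
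\end{lem}
\begin{proof}
These elements generate a $k$-subspace. By polarization in characteristic zero, it contains all products $u^i\varphi_1\cdots\varphi_{j-i}\,\xi$. Fix $i$, and choose $j>i$ such that $\cG\otimes L^j$ is globally generated. As $\bar Y$ is affine, the products $\varphi_1\cdots\varphi_{j-i}\,\xi$ span $(\cG\otimes L^i)[\bar Y]$. Finally $\cG[Y]=\bigoplus_{i\geq0}u^i\,(\cG\otimes L^i)[\bar Y]$.
\end{proof}

\subsection{Removing nilpotent errors}

Let $\cD\subset\cB$ be the subsheaf of sections whose image in $\cC|_p$ is zero at every point $p$ of their domain. It is quasi-coherent, hence coherent: if a section $d$ of $\cB$ on an affine open set has this property where a function $f$ is nonzero, then $fd$ has it everywhere.

\begin{lem}\label{lem:nil}
The $\Gamma(S,K)$-orbit of $\lambda$ contains $\lambda+\cD[Y]$.
\end{lem}
\begin{proof}
Let $\cD'\subset\cD$ be maximal among coherent subsheaves such that the orbit contains $\lambda+\cD'[Y]$, and suppose that $\cD'\neq\cD$. Let $p$ be a generic point of the support of $\cD/\cD'$, and let $\mathfrak{a}\subset\OO_S$ be the ideal of its reduced closure. Put
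\[\cA=\{d\in\cD\cap\mathfrak{a}\cC:\ \mathfrak{a}d\subset\cD'\},\qquad\cD''=\cD'+\cA.\]
The stalk $(\cD/\cD')_p$ has finite length, so it has nonzero socle. Moreover $\cD_p\subset(\mathfrak{a}\cC)_p$ by the definition of $\cD$. Hence $\cD''\neq\cD'$.

Let $\cG\subset G$ be the coherent subsheaf of sections $g$ with $\alpha(g)|_S\in\mathfrak{a}F|_S$ and $\beta(g)\in\cA$. Then $\beta:\cG\to\cA$ is surjective. Indeed, a local section of $\cA$ lifts to $\mathfrak{a}F|_S$, and this lift lies in $\alpha(G|_S)$ because $\cA\subset\cB$.

For $g\in H^0(X,\cG\otimes L^j)$ and $\varphi\in L^{-1}[\bar Y]$, consider $\psi=T_{-\varphi}\circ A_g\circ T_\varphi$. It satisfies $\psi^*\lambda=\lambda+(u+\varphi)^j\beta(g)$, and it is the identity modulo $\mathfrak{a}$. Since $\mathfrak{a}\cD''\subset\cD'$, we obtain for every $\varepsilon\in\cD''[Y]$
\[\psi^*(\lambda+\varepsilon)\equiv\lambda+\varepsilon+(u+\varphi)^j\beta(g)\pmod{\cD'[Y]}.\]
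By Lemma \ref{lem:polar}, these increments generate $\cA[Y]$. A product of such automorphisms therefore moves $\lambda+\varepsilon$ into $\lambda+\cD'[Y]$. This contradicts the maximality of $\cD'$.
\end{proof}

\subsection{The induction}

\begin{lem}\label{lem:restrict}
Let $S'\subset S$ be a closed subscheme containing all points where $\rho>0$. If $(S',K|_{S'})$ is solvable, then so is $(S,K)$.
\end{lem}
\begin{proof}
The restriction $\Gamma(S,K)\to\Gamma(S',K|_{S'})$ is surjective, since the sections $g$ are defined on $X$ and the sections $\varphi$ extend to the affine scheme $\bar Y$. Choose $\psi\in\Gamma(S,K)$ such that $\varepsilon=\psi^*\lambda-\lambda-b$ vanishes in $(\cC|_{S'})[Y]$. By \eqref{eq:B}, $\varepsilon$ is locally on $S$ a polynomial in the fiber coordinates with coefficients in $\cB$. These coefficients vanish in $\cC|_p$ for $p\in S'$ by the choice of $\psi$, and for $p\notin S'$ because $\rho(p)=0$. So $\varepsilon\in\cD[Y]$, and Lemma \ref{lem:nil} applies to $(\psi^{-1})^*(\lambda+b)=\lambda-(\psi^{-1})^*\varepsilon$.
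\end{proof}

\begin{lem}\label{lem:quotient}
Let $(S,K)$ and $(S,K')$ be pairs with $K'=K\oplus L^{-1}g$, where $g\in H^0(X,G\otimes L)$. If $(S,K')$ is solvable, then so is $(S,K)$.
\end{lem}
\begin{proof}
Primes refer to $(S,K')$. Put $\gamma=\beta(g)$, so that $\cC'=\cC/L^{-1}\gamma$. Since $W|_S$ is affine, there is a linear form $t:\bar N\to L^{-1}$ over $W|_S$ with $t(\bar g)=1$. It identifies $Y$ with $Y'\times_XL^{-1}$. We have $b=\gamma t+b_1$, where $b_1\in\cC[Y']$ lifts $b'$. Also $\lambda$ belongs to $\cC[Y']$ and lifts $\lambda'$.

The orbit of $\lambda$ contains $(A_g\circ T_t)^*\lambda=\lambda+\gamma(u+t)$. Choose $\psi'\in\Gamma(S,K')$ with $\psi'^*\lambda'=\lambda'+b'$. Each generator of $\Gamma(S,K')$ lifts, by the same formula, to a generator of $\Gamma(S,K)$ commuting with translations along $g$. So $\psi'$ lifts to some $\psi\in\Gamma(S,K)$ with $\psi^*t-t\in L^{-1}[Y']$. It follows that
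\[\psi^*\big(\lambda+\gamma(u+t)\big)-\lambda-b\]
belongs to $\cC[Y']$ and vanishes in $\cC'[Y']$. Thus it equals $\gamma f$ for some $f\in L^{-1}[Y']$, and the orbit of $\lambda$ contains $\lambda+b+\gamma f$.

This last element is the pull-back of $\lambda+b$ by the translation $\chi_f:t\mapsto t+f$. It remains to see that $\chi_f\in\Gamma(S,K)$. Since $\chi_f$ is additive in $f$, Lemma \ref{lem:polar} for $(S,K')$ allows us to assume that $f=(u+\varphi)^j\xi$, with $\varphi\in L^{-1}[\bar Y']$ and $\xi\in H^0(X,L^{j-1})$. Then $\varphi$ is invariant under translations along $g$, so $\chi_f=T_{-\varphi}\circ B_{\xi g}\circ T_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Take the chain of Lemma \ref{lem:chain}. The pair $(S_l,K_l)$ is solvable by Lemma \ref{lem:restrict} with $S'=\emptyset$. If $(S_{i+1},K_{i+1})$ is solvable, then so is $(S_{i+1},K_i|_{S_{i+1}})$ by Lemma \ref{lem:quotient}, and then so is $(S_i,K_i)$ by Lemma \ref{lem:restrict}. Hence $(X,G_0)$ is solvable, and Lemma \ref{lem:red} applies.
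\end{proof}

\section{Isomorphy types of torsors of large excess}

\subsection{Arbitrary bases}

\begin{prop}\label{prop:Je}
Let $V$ be an affine $G$-torsor of rank $r$ with $\ex(V)>n$. For every large $e$ there is a vector bundle $N$ on $X$, of rank $r-n>n$ and class $[G]-[F_e]$, such that $V\simeq J_e\times_XN$ over $X$.
\end{prop}
\begin{proof}
Lemma \ref{lem:rank} gives $r>2n$. Let $a:V\to W$ realize the excess. By semicontinuity, $\delta(p)=\dim\ker(\alpha|_p)$ is greater than $n$ at every point.

Take $e$ such that $G(e)$ is globally generated and $H^1(X,G(e))=0$. The tuples $v_0,\dots,v_n\in H^0(X,E(e))$ with $s(v_i)=x_i^e$ form a nonempty affine space $\mathbb{M}$. Each tuple gives an affine-linear morphism $J_e\to V$, $z\mapsto\sum z_iv_i$, with some linear part $\phi:F_e\to G$. The evaluation map $\mathbb{M}\times X\to\mathcal{H}om(F_e,G)$ is affine-linear and surjective on every fiber. So, for a general tuple, a constructible condition on $\phi|_p$ of fiberwise codimension at least $i$ holds only on a set of dimension at most $n-i$.

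Non-injectivity has codimension $r-n+1>n$. Hence $J_e$ is a sub-torsor of $V$, and we put $N=G/\phi(F_e)$. At a point $p$, write the rank of $(\alpha\phi)|_p$ as $\min(n,r-\delta(p))-i$ with $i\geq0$. This condition has codimension at least $i$, so $\dim p\leq n-i$. The image of $\ker(\alpha|_p)$ in $N|_p$ has dimension
\[\delta(p)-n+\rk(\alpha\phi)|_p=\min(\delta(p),r-n)-i>n-i.\]
Thus Theorem \ref{thm:tube} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
An isomorphism over $X$ identifies the relative tangent bundles, which are the pull-backs of $G_1$ and $G_2$. So $[G_1]=[G_2]$ by homotopy invariance. Conversely, assume this equality, and apply Proposition \ref{prop:Je} to both torsors with the same $e$. We get $V_i\simeq J_e\times_XN_i$ with $[N_1]=[N_2]$ and $\rk N_i>n$. By Lemma \ref{lem:bass}, the pull-backs of $N_1$ and $N_2$ to $J_e$ are isomorphic.
\end{proof}

\begin{cor}\label{cor:ample}
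Let $H$ be a hyperplane sub-bundle of a $\PP^r$-bundle $\PP(E)\to X$ such that
\begin{equation}\label{eq:reg}
H^i(X,E^\vee(-1-i))=0\qquad\text{for all }i\geq1.
\end{equation}
Then $V=\PP(E)\setminus H$ is affine of excess $r-n$. For $r>2n$, two such complements are isomorphic over $X$ if and only if their bundles $E$ have the same class in $K_0(X)$.
\end{cor}
\begin{proof}
By \eqref{eq:reg} and the Koszul complex of $x_0,\dots,x_n$, we can write $s=\sum x_ia_i$ with $a_i:E\to\OO(-1)$. Then $(a_0,\dots,a_n)$ is an affine-linear morphism $V\to J$. Now apply Lemma \ref{lem:rank} and Theorem A.
\end{proof}

On $\PP^1$, condition \eqref{eq:reg} says exactly that $H$ is ample. On a fixed projective bundle over any $X$, it holds for all hyperplane sub-bundles in $|\OO_{\PP(E)}(1)\otimes\OO(m)|$ once $m$ is large.

To compare abstract varieties, we need to replace $J_e$ by the more symmetric torsor $J$.

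\begin{prop}\label{prop:J}
The conclusion of Proposition \ref{prop:Je} also holds for $e=1$.
\end{prop}
\begin{proof}
By Theorem A it suffices to find a vector bundle of class $[G]-[F_1]$. For $0\leq j\leq n$, we construct a bundle $P_j$ of class $[G]$ and a homomorphism $\theta_j:P_j\to F_1$ such that:

a) the sheaf $\ker\theta_j$ spans a subspace of dimension greater than $n-j$ in every fiber of $P_j$;

b) the corank $c_j(p)=\dim\operatorname{coker}(\theta_j|_p)$ satisfies $c_j(p)+\dim p\leq n-j$ whenever $c_j(p)>0$.

\noindent Then $\theta_n$ is surjective, and its kernel is the required bundle.

Take $e$ and $N$ from Proposition \ref{prop:Je}, and put $P_0=F_e\oplus N$. Let $\theta_0$ be zero on $N$ and $(z_i)\mapsto(x_i^{e-1}z_i)$ on $F_e$. Then a) is clear, and b) holds because $c_0(p)$ is at most the number of $x_i$ vanishing at $p$.

Given $\theta_j$, choose $m$ such that $(\ker\theta_j)(m)$ and $F_1(m)$ are globally generated, and let $\sigma$ and $\xi$ be general sections of these two sheaves. Then $\sigma$ is nowhere zero in $P_j(m)$. On the support of the cokernel this follows from a) and b), and elsewhere $\ker\theta_j$ is a sub-bundle of rank $r-n>n$. Put
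\[P_{j+1}=\big(P_j/\OO(-m)\sigma\big)\oplus\OO(-m),\qquad\theta_{j+1}=(\theta_j,\xi).\]
The dimensions in a) drop by at most one. Moreover $c_{j+1}\leq c_j$, with strict inequality at the finitely many points where equality holds in b).
\end{proof}

\subsection{Projective spaces}

\begin{proof}[Proof of Theorem B]
As $H^1(\PP^n,\Omega^1_{\PP^n})$ is one-dimensional, a torsor is strongly non trivial exactly when it has an affine-linear morphism to $J$. It is then affine, of excess $r-n$. A class in $K_0(\PP^n)$ is determined by its rank and Chern classes, so 1) follows from Theorem A.

The class in 2) is the total Chern class of the tangent bundle of $V_i$. An isomorphism $V_1\simeq V_2$ sends the generator $h$ of the Picard group to $\pm h$, so the condition is necessary. If the two classes are equal, then 1) applies. Suppose that they are exchanged by $h\mapsto-h$. By Proposition \ref{prop:J}, $V_i$ is the total space of a vector bundle $N_i$ of rank $r-n$ on $J$, with
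\[c(N_i)\,c(T_J)=c(G_i)(1+h)^{n+1}.\]
The involution $\iota$ of \ref{par:J} changes the sign of $h$ and preserves $c(T_J)$. Hence $c(\iota^*N_2)=c(N_1)$, and $\iota^*N_2\simeq N_1$ by Lemma \ref{lem:bass}. Thus $V_1\simeq V_2$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Write $E=\bigoplus_{i=0}^r\OO(-d_i)$ and $s=(f_0,\dots,f_r)$. If some $f_i$ is a nonzero constant, the torsor is trivial. It then contains a copy of $\PP^n$ and is not affine. Otherwise every $f_i$ lies in $(x_0,\dots,x_n)$, so $s=\sum x_ia_i$ and the torsor maps affine-linearly to $J$. The numbers $(H^{r+j}\cdot h^{n-j})$ are the coefficients of $c(E)^{-1}=c(G)^{-1}$, and we conclude by Theorem B.
\end{proof}

\begin{example}
In terms of the degrees, the invariants are the power sums $\sum_id_i^{\,j}$, $1\leq j\leq n$. The sextuples $(1,1,1,1,5,6)$ and $(1,1,1,2,3,7)$ have the same sum and the same sum of squares. So all torsors $\{\sum f_iy_i=1\}$ over $\PP^2$, defined by six forms without common zero of either multidegree, have isomorphic total spaces.
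\end{example}

\section{Moduli of torsors of small excess}

In this section $k=\mathbb{C}$. We use Hartshorne's criterion \cite{Ha}: a vector bundle on a smooth projective curve $C$ is ample if and only if all its nonzero quotient bundles have positive degree. It implies that a non-split extension of an ample bundle by $\OO_C$ is ample. So if $G^\vee$ is ample, every non trivial $G$-torsor over $C$ is the complement of an ample hyperplane sub-bundle.

\subsection{Small ranks}

\begin{example}
\emph{Excess one is not sufficient over any curve.} The argument is a standard one, also used in \cite{Li}. Let $M$ be a line bundle of degree at most $-3$ on $C$, and let $W_c$ be the $M$-torsor of class $c\neq0$. Let $\partial$ be a locally nilpotent derivation of $\OO(W_c)[t]$ tangent to the fibers over $C$, and suppose that it does not kill $\OO(W_c)$. Its top homogeneous component with respect to $t$ is locally nilpotent of some degree $j\geq0$. This component sends $t$ to a multiple of $t$, hence to zero. So it equals $t^j\partial_0$, where $\partial_0\neq0$ generates a fiberwise $\mathbb{G}_a$-action on $W_c$. Such an action is by translations along a global section of $M$, a contradiction.

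An isomorphism $W_c\times\A^1\simeq W_{c'}\times\A^1$ over $C$ therefore induces an isomorphism $W_c\simeq W_{c'}$ over $C$, which forces $c'\in\mathbb{C}^*c$. As $h^1(M)\geq2$, the bounds in Theorems A and B\,1) are optimal for $n=1$.
\end{example}

\begin{example}
\emph{Theorem B\,1) fails for $r=n$.} We use a relative version of the de Rham invariant of \cite{DF}. For a $G$-torsor $V$ of rank $n$, the complex $\nu_*\Omega^\bullet_{V/X}\otimes\det G$ is a resolution of $\det G$ ending with $\nu_*\OO_V$. The section $1$ thus defines a class in $H^n(X,\det G)$, which $X$-isomorphisms preserve up to a scalar. By Stokes' formula, it is represented in terms of local sections $v_i$ of $V$ by the cocycle $\pm\frac1{n!}(v_1-v_0)\wedge\dots\wedge(v_n-v_0)$. For $V=\{\sum_{i=0}^nf_iy_i=1\}$ over $\PP^n$, with $\deg f_i>0$, we get a nonzero multiple of $[1/f_0\cdots f_n]$. The annihilator of this class in $\mathbb{C}[x_0,\dots,x_n]$ is $(f_0,\dots,f_n)$. So this ideal is an invariant of $V$ over $\PP^n$.
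\end{example}

\subsection{Arbitrary ranks}

\begin{thm}\label{thm:rigid}
For every $r\geq2$ there are a curve $C$ of genus $g\geq2$ and a stable bundle $G$ of rank $r$ on $C$, with $G^\vee$ ample, such that every $C$-isomorphism between $G$-torsors is affine-linear. Consequently, the projective space $\PP H^1(C,G)\simeq\PP^{r(g-1)}$ parametrizes complements of ample hyperplane sub-bundles, and each abstract variety occurs only finitely many times in this family.
\end{thm}

The proof combines a Noether--Fano inequality, in the spirit of \cite{CDP}, with Viehweg's fiber product trick. We first construct the bundle.

\begin{lem}\label{lem:gap}
There is a bundle $Q$ of rank $r$ and degree $1$ on a curve $C$ of genus at least two such that all nonzero proper sub-bundles of $Q$ and of $\Sym^rQ$ have slope less than $-1$.
\end{lem}
\begin{proof}
Let $C_0$ have genus two, with standard generators $a_1,b_1,a_2,b_2$ of its fundamental group, and let $\Sigma\subset C_0$ be a compact one-holed torus carrying $a_1,b_1$. Choose $A,B$ generating a dense subgroup of $SU(r)$. Sending the four generators to $A,B,B,A$ defines a flat unitary bundle on $C_0$. Let $C\to C_0$ be the cyclic \'etale cover of degree $m$ defined by sending $a_2$ to $1\in\mathbb{Z}/m$ and the other generators to $0$. It contains $m$ disjoint copies of $\Sigma$. Let $Q_0$ be the pull-back of the flat bundle.

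Let $j\in\{1,r\}$, and let $\Pi$ be the orthogonal projector onto a nonzero proper holomorphic sub-bundle $R\subset\Sym^jQ_0$. By the Chern--Weil formula, $-\deg R$ is a fixed positive multiple of $\int_C|\nabla\Pi|^2$. The monodromy of $\Sym^jQ_0$ on $\Sigma$ is irreducible, so there is no nonzero parallel trace-free endomorphism over $\Sigma$. The trace-free part of $\Pi$ has squared norm at least $1/2$ at each point. The Poincar\'e inequality on each copy of $\Sigma$ now gives $\deg R\leq-\epsilon m$, with $\epsilon>0$ independent of $m$ and $R$.

Choose $x\in C$ and $Q_0\subset Q\subset Q_0(x)$ with $\deg Q=1$. As $\Sym^jQ\subset(\Sym^jQ_0)(jx)$, the bundle $Q$ has the required property for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The bundle $Q$ of Lemma \ref{lem:gap} is stable and ample. Put $G=Q^\vee$, and let $\pi:H=\PP(G)\to C$ be the projection. Suppose that some $C$-isomorphism between $G$-torsors has degree $e\geq2$ on general fibers. Its leading terms form a nonzero homomorphism $Q\to\Sym^eQ$. They define an ideal $\mathfrak{b}\subset\OO_H$ such that $\mathfrak{b}(e)$ is a quotient of $\pi^*Q$. Let $\cJ$ be the multiplier ideal of $\mathfrak{b}^{r/e}$, and let $R\subset\Sym^rQ$ be the saturation of $\pi_*\cJ(r)$. We will use that multiplier ideals commute with restriction to general fibers and with external products \cite[\S9.5]{La}.

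\emph{Step 1: $R$ is a nonzero proper sub-bundle.} On a general fiber, the isomorphism is an automorphism $(f_1,\dots,f_r)$ of $\A^r=\operatorname{Spec}\mathbb{C}[y_1,\dots,y_r]$ of degree $e$. Let $e'$ be the degree of its inverse, and let $v$ be the order of vanishing along the hyperplane at infinity of the target. Thus $v(f_i)=-1$, and we may assume that $v(y_1)=\min_iv(y_i)=-e'$. Near the center of $v$ on the source $\PP^r$, use the coordinates $t=1/y_1$ and $y_i/y_1$, $i\geq2$. We have $v(t)=e'$. The form $dy_1\wedge\dots\wedge dy_r$ has a pole of order $r+1$ both along $t=0$ and along $v$. So the log discrepancy of $v$ over $\PP^r$ is $(r+1)(e'-1)+1$. The ideal $\mathfrak{B}=(t^e,t^ef_1,\dots,t^ef_r)$ has value $ee'-1$, and
\[(r+1)(e'-1)+1-v(t)-\tfrac re\,v(\mathfrak{B})=-r+\tfrac re<0.\]
Hence $(\PP^r,\{t=0\}+\mathfrak{B}^{r/e})$ is not log canonical at some point of $\{t=0\}$. The restriction of $\mathfrak{B}$ to this hyperplane is $\mathfrak{b}$. By inversion of adjunction \cite[Theorem 5.50]{KM}, $(\PP^{r-1},\mathfrak{b}^{r/e})$ is not klt. So $\cJ$ is non trivial on a general fiber, and $R\neq\Sym^rQ$. On the same fiber, Nadel vanishing gives $H^i(\cJ(j))=0$ for $i,j\geq1$. Thus $\cJ(r)$ is $0$-regular there, hence globally generated, and $R\neq0$.

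\emph{Step 2: $R$ has slope $\mu(R)\geq-1$.} Let $\pi_m:H_m\to C$ be the fiber product of $m$ copies of $H$. Let $\xi$ be the sum of the tautological classes, which is ample. Let $\mathfrak{b}_m$ be the product of the inverse images of $\mathfrak{b}$, and $\cJ_m$ the multiplier ideal of $\mathfrak{b}_m^{r/e}$. On a log resolution, $\mathfrak{b}_m$ becomes $\OO(-D)$, and $e\xi-D$ is nef because $Q$ is ample. So $2r\xi-\frac reD$ is nef and big. Since $K_{H_m}=-r\xi+\pi_m^*(K_C+m\det Q)$, Kawamata--Viehweg vanishing and the Leray spectral sequence give
\[H^1\big(C,\ \pi_{m*}\cJ_m(r\xi)\otimes K_C\otimes(\det Q)^{m}\big)=0.\]
The sheaf $\pi_{m*}\cJ_m(r\xi)$ agrees generically with the saturated subsheaf $R^{\otimes m}$ of $(\Sym^rQ)^{\otimes m}$. It is therefore a subsheaf of $R^{\otimes m}$ of full rank, and the vanishing also holds with $R^{\otimes m}$ in its place. By Riemann--Roch, $m(\mu(R)+1)+g-1\geq0$ for all $m$. Thus $\mu(R)\geq-1$.

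These two steps contradict Lemma \ref{lem:gap}, which proves the first assertion. Since $G$ is simple, non trivial $G$-torsors are then isomorphic over $C$ only when their classes are proportional. Also $h^1(G)=r(g-1)+1$. Finally, every morphism $\A^r\to C$ is constant, so every abstract isomorphism between torsors covers an element of the finite group $\operatorname{Aut}(C)$. This gives the second assertion.
\end{proof}

By Theorem A, all the varieties in this family become isomorphic after multiplication by $\A^2$.

\end{document}
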